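\documentclass[prl,amsmath,amssymb]{revtex4}
\newcommand{\ba}{{\bf a}}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{Dynamical conductivity of rippled graphene at arbitrary Coulomb coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The collisionless conductivity of $N$ species of massless Dirac fermions, with Coulomb interaction and strain-induced random scalar and vector potentials, is obtained in closed form to relative order $1/N$ at any Coulomb coupling $\alpha$. Without disorder the relative correction rises monotonically from the known $(19-6\pi)\alpha/12$ to $(64/3\pi^2-2)/N$, or $4\%$ for $N=4$. The result follows the renormalization group flow up to $\alpha=\infty$, including trajectories that run away at weak coupling. On the whole fixed line produced by the random vector potential, the conductivity lies below the free value, contrary to earlier predictions. At $N=\infty$ an exact sum rule bounds the low frequency conductivity by the free value for vector potentials of any strength.
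\end{abstract}
\maketitle

Neutral graphene has no intrinsic low energy scale. Its conductivity at frequencies $\omega\gg T$ is therefore a number times $e^2/h$, and the number depends only on the dimensionless couplings reached by the renormalization group (RG) flow at the scale $\omega$. For $N$ free two-component Dirac fermions it is $\sigma_0=N\pi e^2/8h$ \cite{Ludwig}, with $N=4$ in graphene.

Optical measurements on suspended sheets agree with $\sigma_0$ to a few percent \cite{Nair}. Yet the Coulomb coupling of such a sheet, $\alpha=e^2/\eps v_F\approx2.2$, is not small. The sheet is also rippled, and the resulting strain acts on the electrons as a random scalar potential $\phi$ and a random vector potential $\ba$ \cite{Suzuura,Guinea}, with variances $\Delta_\phi$ and $\Delta_A$. One would like to treat these without expanding in $\alpha$.

The competition between $\alpha$ and $\Delta_A$ produces a line of fixed points \cite{Ye,HJV}. Herbut, Juri\v{c}i\'c and Vafek computed the conductivity on it to first order and found an enhancement \cite{HJV}. Vafek added $\Delta_\phi$, obtained $\sigma(\omega)$ to first order in all three couplings, and left open the regime where the flow runs away \cite{Vafek}. Both works used $\sigma/\sigma_0=1+C\alpha$ with $C=(25-6\pi)/12$ for the clean sheet. The value now generally accepted is Mishchenko's, $C=(19-6\pi)/12$ \cite{Mishchenko,Link,TK}. Static screening has since been included numerically at the Hartree--Fock level \cite{Stauber}. Teber and Kotikov name the $1/N$ resummation, and the dependence of $C$ on retardation, as open problems \cite{TK}. The large $N$ flow is known, both for clean \cite{Son} and for disordered graphene \cite{Ye,FA}, and a flavor conductivity has been computed in the related problem of disordered QED$_3$ \cite{TS}. To our knowledge, the collisionless conductivity of graphene has not been obtained at order $1/N$, even without disorder.

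Here we obtain it. We integrate over the fermion loop first, as in Cottingham's treatment of electromagnetic corrections \cite{Cottingham}. This reduces the effect of any scale invariant electromagnetic interaction or potential disorder to an angular average of two elementary functions, and requires no ultraviolet subtraction.

To state the result, let $w=\pi N\alpha/8$, $\Gamma=\Delta_\phi/w^2$ and $l=\ln(\Lambda/\omega)$, where $\Lambda$ is the cutoff. We take $N$ large at fixed $w$, $N\Delta_A$, $N\Gamma$ and $l/N$. The disorder is either a pure vector potential or the strain of a sheet in in-plane mechanical equilibrium. Then
\begin{equation}\label{main}
\frac{\sigma(\omega)}{\sigma_0}=1+\frac{4F(w)}{\pi^2N}-\frac{\Delta_A}{3\pi}
+\frac{\Gamma}{6\pi}\frac{w^2}{(1+w)^2}+O(N^{-2}),
\end{equation}
where
\begin{equation}\label{F}
F(w)=\frac{16}{3}-\frac{\pi^2}{2}+\frac{\pi^2}{1+w}+\frac{10\eta-11\pi}{3w}+\frac{\pi^2-4\eta^2}{2w^2},
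\qquad \eta=\frac{\arccos w}{\sqrt{1-w^2}},
\end{equation}
and $\eta={\rm arccosh}\,w/\sqrt{w^2-1}$ for $w>1$. The parameters $\Delta_A$ and $\Gamma$ are RG invariants at this order, while $w=w(l)$ obeys
\begin{equation}\label{flow}
\frac{d\ln w}{dl}=B(w)\equiv\frac{\Delta_A}{\pi}+\frac{\Gamma}{2\pi}\frac{w^2}{(1+w)^2}-\frac{4g(w)}{\pi^2N},
\qquad g(w)=2-\frac{\pi-2\eta}{w}.
\end{equation}
These equations hold for all $w$, including $w\to\infty$. We derive them below, work out their low frequency limits, and then prove a bound that needs no expansion in the disorder.

We set $\hbar=v_F=1$ and $T=0$. The Euclidean action of each species is
\begin{equation}
S=\int d^3x\,\bar\psi\gamma_\mu(\partial_\mu-iA_\mu)\psi,
\end{equation}
where the $\gamma_\mu$ are Pauli matrices. The component $A_0$ is the field that mediates the Coulomb force plus $i\phi$, and ${\bf A}=\mp\ba$ in the two valleys. For a three-momentum $(q_0,\bq)$ of length $q$ we write $c=q_0/q$ and $s=|\bq|/q$. The polarization at $N=\infty$ is $N\bq^2/16q$, so the dielectric function is $1+ws$. The screened interaction and the averaged disorder combine into the propagator \cite{FA}
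\begin{equation}\label{D}
D_{00}=\frac{16}{N}\frac{w}{qs(1+ws)}-2\pi\delta(q_0)\tilde\Delta_\phi,\qquad
D_{T}=2\pi\delta(q_0)\Delta_A,\qquad
\tilde\Delta_\phi=\frac{\Delta_\phi}{(1+w)^2}.
\end{equation}
Here $T$ denotes the spatial component transverse to $\bq$, averaged over the direction of $\bq$. Every term is $O(1/N)$.

In mechanical equilibrium the stress has no divergence, so it equals $(\delta_{ij}-\hat q_i\hat q_j)\chi_\bq$ for a single scalar field $\chi$. The couplings to the strain are $\phi\propto u_{xx}+u_{yy}$ and $\ba\propto(u_{yy}-u_{xx},2u_{xy})$. Hooke's law then gives \cite{Guinea}
\begin{equation}\label{strain}
\phi_\bq\propto\chi_\bq,\qquad \ba_\bq\propto\chi_\bq\,(\cos2\vartheta,-\sin2\vartheta),
\end{equation}
where $\vartheta$ is the polar angle of $\bq$. We take $\chi$ to be Gaussian white noise, as is appropriate at distances beyond the correlation length of the ripples.

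Consider first the flow. The one-loop self energy gives the known velocity renormalization \cite{Son,FA}
\begin{equation}\label{v}
\frac{d\ln v_F}{dl}=\frac{4g(w)}{\pi^2N}-\frac{\Delta_A}{\pi}-\frac{\tilde\Delta_\phi}{2\pi},
\qquad g(w)=\int_{-1}^1dc\,\frac{ws}{1+ws}.
\end{equation}
The anisotropy and the cross correlation in (\ref{strain}) add to the logarithmic integrand only the harmonics $2\vartheta$, $4\vartheta$ and $6\vartheta$, which average to zero. The Ward identities protect $e^2$ and the vertices of $\phi$ and $\ba$. Thus $w\propto v_F^{-1}$, $\Delta_\phi\propto v_F^{-2}$, and $\Delta_A$ is constant. This is Eq.~(\ref{flow}), provided that no new disorder is generated.

That condition has to be checked. Write $U=\phi+\boldsymbol\sigma\cdot\ba$, with $\phi$ screened. Two scatterings through a shell of fast momenta $\bq$ produce a slow potential
\begin{equation}\label{gen}
\delta U_\bk=-\int\!\frac{d^2q}{(2\pi)^2}\,U_{\bk-\bq}\frac{\boldsymbol\sigma\cdot\bq}{\bq^2}U_\bq
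\simeq-2i\sigma_z\int\!\frac{d^2q}{(2\pi)^2}\,\phi_{\bk-\bq}\frac{\bq\times\ba_\bq}{\bq^2}.
\end{equation}
In the second step we symmetrized under $\bq\to\bk-\bq$ and dropped irrelevant terms of relative order $|\bk|/|\bq|$. For independent $\phi$ and $\ba$ this is a random mass, whose variance grows at the rate $2\tilde\Delta_\phi\Delta_A/\pi$. The effect is known \cite{Ludwig,OGM}, and it means that the flow of Ref.~\cite{Vafek} does not close for independent potentials. For the strain (\ref{strain}), however, the last integrand is $\chi_{\bk-\bq}\chi_\bq$ times an odd function of $\bq$, and the same symmetrization makes it vanish. The only other term of this order has two potentials and one Coulomb line on a closed fermion loop, and it vanishes by Furry's theorem. So Eq.~(\ref{flow}) is closed for equilibrium strain, as well as for $\phi=0$.

We now compute the conductivity, averaged over polarizations. For external momentum $p=(\Omega,{\bf 0})$, current conservation gives $\Pi_{00}=0$, so that $\sigma(i\Omega)=e^2\Pi_{\lambda\lambda}/2\Omega$. Each free species contributes $\Pi_{\lambda\lambda}=\Omega/8$. At relative order $1/N$, diagrams with more than one fermion loop, apart from the screening in (\ref{D}), contain a loop with three vector vertices and vanish. What remains is one loop with one line $D$. We set $\Omega=1$ and define
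\[
x_1=k,\quad x_2=k+p,\quad x_3=k+p+q,\quad x_4=k+q,\qquad d_i=x_i^2,\qquad S_i=\gamma\cdot x_i/d_i.
\]
With $\langle X\rangle=\frac12{\rm tr}X$ and $\int_k=\int d^3k/(2\pi)^3$, the two self energy diagrams and the vertex diagram give
\begin{eqnarray}
\frac{\delta\sigma}{\sigma_0}&=&\int_qD_{\mu\nu}(q)K_{\mu\nu}(q),\label{ds}\\
K_{\mu\nu}&=&16\int_k\Big[\langle\gamma_\lambda S_2\gamma_\lambda S_1\gamma_\mu S_4\gamma_\nu S_1\rangle+(q\to-q)
+\langle\gamma_\lambda S_2\gamma_\mu S_3\gamma_\lambda S_4\gamma_\nu S_1\rangle\Big].\nonumber
\end{eqnarray}
The tensor $K$ is a forward light-by-light amplitude. In three dimensions it is convergent and transverse to $q$. Let $n$ be the unit normal to the plane of $p$ and $q$, and let $m$ be the unit vector in that plane orthogonal to $q$. Reflection symmetry gives
\begin{equation}
K_{\mu\nu}=K_\parallel m_\mu m_\nu+K_\perp n_\mu n_\nu,\qquad K_{00}=s^2K_\parallel .
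\end{equation}
It is enough to find $K_\parallel$, which is the trace over the plane, and the full trace $K_t=K_\parallel+K_\perp$.

For any $2\times2$ matrix, $\gamma_\lambda X\gamma_\lambda=4\langle X\rangle-X$. The same sum restricted to the plane equals $2\langle X\rangle-2\langle X\gamma_n\rangle\gamma_n$. Write $(ij)=x_i\cdot x_j$, $k_n=k\cdot n$ and $\Sigma=\sum_id_i$. The self energy numerators, which stand over $d_1^2d_2d_4$, are
\begin{eqnarray}
{\cal S}_\parallel&=&2k_n^2[2(12)-d_1]=2k_n^2(d_2-1),\nonumber\\
{\cal S}_t&=&2(12)(14)-d_1(24)=\tfrac12\big[d_1^2-2qc\,d_1+(d_2-1)(d_4-q^2)\big].
\end{eqnarray}
The vertex numerators, which stand over $d_1d_2d_3d_4$, are
\begin{eqnarray}
{\cal V}_\parallel&=&2k_n^2(2q^2-1)-2(12)(34)+2(14)-2(p\cdot x_1)(p\cdot x_4)\nonumber\\
&=&2k_n^2(2q^2-1)-d_1d_4-d_2d_3+\Sigma-1-q^2,\nonumber\\
{\cal V}_t&=&4q^2(12)-4(q\cdot x_1)(q\cdot x_2)-3(12)(34)-(13)(24)+(14)(23)\nonumber\\
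&=&(1+q^2)\Sigma-1-\tfrac52q^2-q^4-(d_1+d_3)(d_2+d_4)+\tfrac12(d_1d_3+d_2d_4).
\end{eqnarray}
The identity $d_1+d_3-d_2-d_4=2qc$ reduces the integrals with four distinct denominators to triangles. With $r=|p-q|=\sqrt{1-2qc+q^2}$, we need the standard integrals \cite{BMS}
\begin{equation}\label{masters}
\int_k\frac1{d_id_j}=\frac1{8|x_i-x_j|},\qquad
\int_k\frac1{d_1d_2d_4}=\frac1{8qr},\qquad
\int_k\frac{k_n^2}{d_1d_2d_4}=\frac1{16(1+q+r)},
\end{equation}
together with
\begin{equation}
\int_k\frac{k_n^2}{d_1^2d_4}=\frac1{32q},\qquad
\int_k\frac{k_n^2}{d_1^2d_2d_4}=\frac1{16q(1+q+r)},\qquad
\int_k\frac{(d_2-1)(d_4-q^2)}{d_1^2d_2d_4}=\frac{c}{8r}.
\end{equation}
The first of these is a degenerate case of the last triangle in (\ref{masters}). The other two follow from the inversion $k\to k/k^2$, which turns them into that triangle and into a bubble with numerator $k^2$. Collecting terms, $qK_j=f_j(q,c)+f_j(q,-c)$ for $j=\parallel,t$, where
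\begin{eqnarray}
f_\parallel&=&-1+\frac{2(2q^2-1-c)}{c(1+q+r)}+\frac4r-\frac{2(1+q^2)}{cqr},\nonumber\\
f_t&=&-2(1+q)+\frac{4+(2-c)q+4q^2}{r}-\frac{2+5q^2+2q^4}{cqr}.\label{f}
\end{eqnarray}
Expansion of (\ref{f}) shows that $qK_j$ is $O(q)$ at small $q$ and $O(q^{-2})$ at large $q$. The integral (\ref{ds}) therefore converges absolutely, and the way in which $D$ is cut off at short distances does not matter.

Since $D$ is homogeneous of degree $-1$, only $\kappa_j(c)=\int_0^\infty dq\,qK_j$ enters. We integrate (\ref{f}) over $1/L<q<L$ and drop powers of $L$, which cancel in the sum. Using $(1+q+r)^{-1}=(1+q-r)/[2q(1+c)]$, all terms containing $r$ reduce to $I_n=\int q^ndq/r$. Differentiating $r$, $qr$ and $q^2r$ gives these recursively:
\begin{eqnarray*}
&&I_{-1}=I_0=\ln\frac{2L}{1-c},\qquad I_n=P_n(c)I_0+(1+c)b_n,\\
&&b_1=-1,\qquad b_2=\frac{1-7c}4,\qquad b_3=\frac{8+7c-37c^2}{12},
\end{eqnarray*}
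where the $P_n$ are Legendre polynomials. Hence
\begin{eqnarray*}
\int f_\parallel\,dq&=&-\frac{s^2}{c}I_0-\frac{2\ln L}{c}+\frac{5(1+c)(2-c)}{6c},\\
\int f_t\,dq&=&-\frac{2s^2}{c}I_0+\frac{(1+c)(22-13c+c^2)}{6c}.
\end{eqnarray*}
The terms with $\ln L$ are odd in $c$ and cancel, and we arrive at
\begin{equation}\label{kappa}
\kappa_\parallel(c)=\frac53-\frac{1-c^2}{c}\ln\frac{1+c}{1-c}
=-\frac13+\sum_{n\ge1}\frac{4c^{2n}}{4n^2-1},\qquad
\kappa_\perp(c)=\kappa_\parallel(c)-\frac{1-c^2}{3}.
\end{equation}

For static fields $m$ is the time direction and $n$ is the transverse spatial direction. Since $K$ has no mixed component, the correlation between $\phi$ and $\ba$ drops out. Inserting (\ref{D}) into (\ref{ds}),
\begin{equation}\label{pt}
\frac{\delta\sigma}{\sigma_0}=\frac{4F(w)}{\pi^2N}+\frac{\Delta_A}{2\pi}\kappa_\perp(0)-\frac{\tilde\Delta_\phi}{2\pi}\kappa_\parallel(0),
\qquad F(w)=\int_{-1}^1dc\,\kappa_\parallel\frac{ws}{1+ws},
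\end{equation}
with $\kappa_\parallel(0)=-1/3$ and $\kappa_\perp(0)=-2/3$.

To evaluate $F$, let $\rho=c^{-1}\ln[(1+c)/(1-c)]$. The moments $M_n=\int_{-1}^1\rho s^ndc$ are $M_0=\pi^2/2$, $M_1=\pi^2-2\pi$ and $M_2=\pi^2/2-2$. Polynomial division and the substitution $c=\tanh y$ give
\[
F=\frac53g-M_2+\frac{M_1}{w}+\frac{Q-M_0}{w^2},\qquad
Q=\int_{-1}^1\frac{\rho\,dc}{1+ws}=\int_0^\infty\frac{4y\,dy}{\sinh y\,(\cosh y+w)}.
\]
By partial fractions and an integration by parts,
\[
(1-w^2)Q=-\pi^2w+4\int_0^\infty dy\,\ln\frac{\cosh y+w}{\sinh y}.
\]
The last integral has $w$ derivative $\eta$ and equals $\pi^2/4$ at $w=1$, so it is $\pi^2/4-\frac12\arccos^2w$. Thus $Q=\pi^2/(1+w)-2\eta^2$, which gives Eq.~(\ref{F}).

The conductivity has no anomalous dimension, so the leading logarithms are summed by evaluating the couplings in (\ref{pt}) at the scale $\Omega$. Continuation to real frequency shifts $l$ by a constant, which changes $\sigma/\sigma_0$ only at order $N^{-2}$. This completes the derivation of Eq.~(\ref{main}).

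Two published constants test Eq.~(\ref{kappa}). Let $\beta$ be the ratio of $v_F$ to the speed of light. The unscreened retarded interaction is $D=2\pi\alpha\,{\rm diag}(1,\beta^2,\beta^2)/(q\sqrt{s^2+\beta^2c^2})$. The first order coefficient at arbitrary retardation, asked for in Ref.~\cite{TK}, is therefore
\begin{equation}
C(\beta)=\frac1{2\pi}\int_{-1}^1dc\,\frac{(s^2+\beta^2c^2)\kappa_\parallel+\beta^2\kappa_\perp}{\sqrt{s^2+\beta^2c^2}}.
\end{equation}
With $M_3=\pi^2-7\pi/3$ its end points are
\[
C(0)=\frac{5\pi/6-M_3}{2\pi}=\frac{19-6\pi}{12},\qquad
C(1)=\frac{56/9-2M_2}{2\pi}=\frac{92-9\pi^2}{18\pi}.
\]
These are the known instantaneous \cite{Mishchenko} and Lorentz invariant \cite{Teber} values.

The term $-\Delta_A/3\pi$ also agrees with Ref.~\cite{Vafek}. The scalar term does not: we find $+\Delta_\phi/6\pi$ in place of $-\Delta_\phi/3\pi$. The difference can be traced by doing the frequency integral last. For fermion frequencies $\eps_1,\eps_2$ and $x=\ln|\eps_1/\eps_2|$, the current bubble is
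\[
b=\frac1{2\pi}\left[1-{\rm sgn}(\eps_1\eps_2)\frac{x}{\sinh x}\right].
\]
The constant is required by gauge invariance, which makes $b$ vanish at $\eps_1=\eps_2$. The self energy rescales $x$ by $1-\Delta_\phi/2\pi$, and the vertex correction adds $\Delta_\phi b^2/2$. These contribute $-\Delta_\phi/6\pi$ and $+\Delta_\phi/3\pi$ to $\delta\sigma/\sigma_0$, in agreement with (\ref{pt}). A sharp cutoff on the fermion momenta loses the constant in $b$. The finite part of the vertex term then becomes $-\Delta_\phi/6\pi$, which reproduces the earlier value.

We turn to the consequences of Eq.~(\ref{main}). By the series in (\ref{kappa}), $\kappa_\parallel$ decreases from $5/3$ to $-1/3$ as $s$ goes from $0$ to $1$. Let $s_0$ be its zero. Since $(1+ws)^{-2}$ also decreases with $s$,
\begin{equation}
F'(w)=\int_{-1}^1dc\,\frac{s\kappa_\parallel}{(1+ws)^2}\ge\frac{F'(0)}{(1+ws_0)^2}=\frac{\pi(19-6\pi)}{6(1+ws_0)^2}>0.
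\end{equation}
In a clean sheet the $1/N$ correction therefore grows monotonically with $\alpha$, and
\begin{equation}\label{clean}
0<\frac{4F(w)}{\pi^2N}<\frac1N\left(\frac{64}{3\pi^2}-2\right)\approx\frac{0.1615}{N}.
\end{equation}
For $N=4$ it is $2.0\%$ at $\alpha=2.2$ and $4.0\%$ at $\alpha=\infty$. The near cancellation that makes $C$ small thus persists at all couplings.

With disorder, the right side of (\ref{main}) is still increasing in $w$, and $w(l)$ is monotonic. Hence $\sigma(\omega)$ is monotonic. It rises as $\omega$ is lowered if $B>0$ at the bare coupling, and falls if $B<0$. For $\Delta_A>0$ we have $B(0)>0$, so the flow ends either at a zero $w_*$ of $B$ or at $w=\infty$. The corresponding limits of (\ref{main}) are
\begin{eqnarray}
\frac{\sigma_*}{\sigma_0}&=&1+\frac{4}{\pi^2N}\left[F(w_*)-\frac{g(w_*)}3\right]+\frac{\Gamma}{3\pi}\frac{w_*^2}{(1+w_*)^2},\label{star}\\
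\frac{\sigma_\infty}{\sigma_0}&=&1+\frac1N\left(\frac{64}{3\pi^2}-2\right)-\frac{\Delta_A}{3\pi}+\frac{\Gamma}{6\pi}.\label{inf}
\end{eqnarray}
The second case requires $\Delta_A+\Gamma/2\ge8/\pi N$. Although $\alpha$ and $\Delta_\phi$ then diverge, the screened variance $\tilde\Delta_\phi$ tends to $\Gamma$, and the expansion remains controlled. For small $\Gamma$ and $\Delta_A$, Eqs.~(\ref{star}) and (\ref{inf}) therefore also cover the runaway regime left open in Ref.~\cite{Vafek}.

When $w_*\ll1$, the condition $B=0$ is quadratic in $\alpha$. In terms of $\gamma=\Delta_\phi/\alpha^2$, and for $N=4$, its stable root gives
\begin{equation}\label{weak}
\sigma_*=\frac{e^2}{h}\left[\frac\pi2-\frac{\Delta_A}{3}+\frac{(10-3\pi)\pi^2}{48\gamma}\left(1-\sqrt{1-\frac{32}{\pi^2}\gamma\Delta_A}\right)\right].
\end{equation}
This replaces Eq.~(1) of Ref.~\cite{Vafek}. As $\gamma\to0$ the bracket becomes $\pi/2-(\pi-3)\Delta_A$, whereas the earlier formula gives $\pi/2+(4-\pi)\Delta_A$.

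The negative sign holds on the whole line $\Gamma=0$. Let $s_1$ be the zero of $\kappa_\parallel-1/3$. Since $ws/(1+ws)$ increases with $s$,
\begin{equation}
F-\frac g3=\int_{-1}^1dc\left(\kappa_\parallel-\frac13\right)\frac{ws}{1+ws}
\le\frac{ws_1}{1+ws_1}\left(\frac{14}{3}-\frac{\pi^2}{2}\right)<0.
\end{equation}
So $\sigma_*<\sigma_0$ for $0<\Delta_A<8/\pi N$, and (\ref{inf}) gives $\sigma_\infty<\sigma_0$ for larger $\Delta_A$. For $N=4$ the reduction is $2.8\%$ at $\alpha_*=2.2$ and $2.7\%$ as $\alpha_*\to\infty$.

An upper bound survives when the vector potential is strong. At $N=\infty$ and $\phi=0$, the Hartree potential vanishes by particle-hole symmetry. For any $w$ the conductivity is then that of independent fermions with $H=\boldsymbol\sigma\cdot({\bf p}+\ba)$. Let $\ba$ be smooth, bounded and statistically homogeneous, with any strength and any range of correlations. We claim that for every $\Omega>0$
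\begin{equation}\label{bound}
\frac{2}{\Omega^2}\int_0^\Omega d\omega\,(\Omega-\omega)\,{\rm Re}\,\sigma(\omega)\le\sigma_0.
\end{equation}
In particular, if ${\rm Re}\,\sigma$ has a limit as $\omega\to0$, the limit is at most $\sigma_0$.

To prove this, take one species and set $e=1$, so that $\sigma_0=1/16$. Write $H^2={\rm diag}(h_1^2,h_2^2)$ with $h_i\ge0$. The diagonal blocks of $G=(H-i\eps)^{-1}$ are $i\eps R_i$, where $R_i=(h_i^2+\eps^2)^{-1}$. For $z=x+iy$ we have $[z,G]=G[H,z]G$ and $[H,z]=-i(\sigma_x+i\sigma_y)$. Therefore
\[
(z-z')\,G_{12}(\br,\br')=2i\eps^2(R_1R_2)(\br,\br').
\]
As $\br'\to\br$, $G_{12}$ equals the free singularity $i/[2\pi(z-z')]$ up to terms that are at most logarithmic. Hence $(R_1R_2)(\br,\br)=1/4\pi\eps^2$. This identity is a form of the known disorder independence of the d.c. conductivity $e^2/\pi h$ \cite{Ludwig,OGM}. We use it to constrain the optical spectrum.

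Let $\mu(dE,dE')$ be the mean trace per unit area of $P_1(dE)P_2(dE')$, where $P_i$ is now the spectral projector of $h_i$. The measure $\mu$ is positive, by cyclicity of the trace. The identity above and the Kubo formula read
\begin{equation}\label{mu}
\int\frac{d\mu}{(E^2+\eps^2)(E'^2+\eps^2)}=\frac1{4\pi\eps^2},\qquad
{\rm Re}\,\sigma(\omega)=\int d\nu\,\delta(\omega-E-E'),\qquad d\nu=\frac{\pi\,d\mu}{2(E+E')}.
\end{equation}
The second formula uses the fact that the states of energy $\pm E$ are $(u,\pm v)/\sqrt2$, with $u$ and $v$ eigenfunctions of $h_1$ and $h_2$. Half filled zero modes enter with the same weight.

The first integrand in (\ref{mu}) is the mean of $(t+\eps^2)^{-2}$ over $t$ between $E^2$ and $E'^2$. The right side is $\int_0^\infty(t+\eps^2)^{-2}dt/4\pi$. By uniqueness of the Stieltjes transform, the uniform distributions on these intervals, weighted by $\mu$, add up to $dt/4\pi$. Integrating $\pi f(2\sqrt t)/4\sqrt t$ against this equality gives, for any $f\ge0$, the sum rule
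\begin{equation}
\int d\nu\;\frac1{2(E'-E)}\int_{2E}^{2E'}f(\omega)\,d\omega=\sigma_0\int_0^\infty f(\omega)\,d\omega.
\end{equation}
That is, if each absorption line is spread evenly between $2E$ and $2E'$, the flat spectrum $\sigma_0$ is recovered exactly. The line itself lies at the midpoint $E+E'$. For convex $f$, Jensen's inequality then gives $\int f\,{\rm Re}\,\sigma\,d\omega\le\sigma_0\int f\,d\omega$. The choice $f=\max(\Omega-\omega,0)$ proves (\ref{bound}).

In summary, at order $1/N$ a Coulomb interaction of any strength raises the conductivity of graphene by at most $4\%$. The random vector potential that balances it on the fixed line lowers the conductivity by a larger amount. Three limitations remain. First, the numbers for $N=4$ omit terms of order $N^{-2}$, which need not share the cancellation in $F$, and they assume that no excitonic gap opens. Second, for $\Gamma>0$ no symmetry forbids a random mass or a drift of $\Gamma$ at the next order. Equations (\ref{star})--(\ref{weak}) then describe the plateau reached at large $l/N$, not the strict limit $\omega\to0$ at fixed $N$. For $\Gamma=0$, particle-hole symmetry excludes both effects. Third, intervalley scattering, or a scalar potential independent of the strain, eventually drives the system to strong disorder \cite{FA}, so the results apply at frequencies above that crossover.

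\end{document}
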